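\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\IN}{IN}
\newcommand{\sbe}{\subseteq}
\newcommand{\spe}{\supseteq}
\newcommand{\emp}{\emptyset}
\newcommand{\De}{\Delta}
\newcommand{\zh}{\hat 0}
\newcommand{\oh}{\hat 1}
\newcommand{\lee}{\le^{\rm ext}}
\newcommand{\lei}{\le^{\rm int}}
\newcommand{\Le}{L_{\rm ext}}
\newcommand{\Li}{L_{\rm int}}
\newcommand{\Lx}{L_{\rm exin}}

\begin{document}
\title{Collapsing and shelling the three active orders of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Las Vergnas defined the external, internal and external-internal lattices on the bases of an ordered matroid $M$. Blok and Sagan proved that the first has the homotopy type of an independence complex, and asked for an analogue for the third. We determine the homotopy type of every interval in all three lattices, in each case by an explicit collapse. An interval $(A,B)$ of the external-internal lattice collapses onto a sphere of dimension $|B-A|-2$ if every element outside $A\triangle B$ has the same activity for $A$ as for $B$, and onto a point otherwise. It follows that all these complexes have perfect discrete Morse functions. We also give a necessary and sufficient condition for the external lattice to be shellable. Finally, we show that the external-internal lattice is shellable for every ordering of the ground set if and only if $M$ has no $U_{2,4}$ or $M(K_4)$ minor.
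\end{abstract}

\section{The three active orders}

In 2001, Las Vergnas~\cite{LV} used Tutte's activities to build three lattices from the bases of an ordered matroid $M$. His computations suggested that their M\"obius functions vanish unusually often. Blok and Sagan~\cite[Theorem 3.1]{BS} accounted for this in the external lattice, and so by duality in the internal one. They showed that its order complex is homotopy equivalent to the independence complex of $M^*|T$, where $T$ is the top base. They left three questions: whether the external lattice of a uniform matroid can be shelled, whether discrete Morse theory can handle the non-shellable cases, and what replaces their theorem for the external-internal lattice.

Since then, Gillespie~\cite{Gi} has embedded the external order as an upper ideal in a meet-distributive lattice, which determines the topology of an interval between two bases in that order. The external-internal order has been used by Ardila, Castillo and Samper~\cite{ACS}, and extended by Berget and Morales~\cite{BM}, to shell external activity complexes. As far as we know, the topology of that order itself has not been determined.

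In this paper we extend the theorem of Blok and Sagan to all intervals of all three lattices, and strengthen homotopy equivalence to collapse. The remainder of this section fixes notation. In the next one we describe the orders using bases of maximum weight. Section~3 contains the main theorem, and Section~4 applies it to M\"obius functions and Morse functions. Section~5 characterizes the ordered matroids with a shellable external lattice. Section~6 characterizes the matroids whose external-internal lattice is shellable for every ordering. We end with an open problem.

Let $M$ be a matroid on $E=\{1,\ldots,n\}$, ordered in the usual way, and let $M^*$ be its dual. We omit the braces from one-element sets. The fundamental circuit of $e\notin B$ with respect to a base $B$ is $C(B,e)$, the independence complex of $M$ is $\IN(M)$, and $U_{r,n}$ is the uniform matroid of rank $r$ on $n$ elements. For $Z\sbe E$ put
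\begin{align*}
\Act(Z)&=\{e\ :\ e=\min C\text{ for some circuit }C\sbe Z\cup e\},\\
\Act^*(Z)&=\{e\ :\ e=\min C^*\text{ for some cocircuit }C^*\sbe (E-Z)\cup e\}.
\end{align*}
The first set increases with $Z$ and the second decreases. A base $B$ partitions $E$ into its externally active, externally passive, internally active and internally passive elements:
\begin{align*}
\Ext(B)&=\Act(B), & \EP(B)&=(E-B)-\Ext(B),\\
\Int(B)&=\Act^*(B), & \IP(B)&=B-\Int(B).
\end{align*}
We write $B^+=B\cup\Ext(B)$ and $X_B=\IP(B)\cup\Ext(B)$.

The \emph{external} and \emph{internal orders} on bases are given by
$$
A\lee B\iff A\sbe B^+,\qquad\qquad A\lei B\iff \IP(A)\sbe B.
$$
The \emph{external-internal order}, written simply $\le$, is the transitive closure of their union. Las Vergnas showed that one obtains lattices $\Le(M)$, $\Li(M)$ and $\Lx(M)$ by adjoining a minimum $\zh$ to the first order, a maximum $\oh$ to the second, and nothing to the third. Passing from $B$ to the base $E-B$ of $M^*$ interchanges $\Ext$ with $\Int$ and $\EP$ with $\IP$. So $\Li(M)$ is the order dual of $\Le(M^*)$, and $\Lx(M)$ is the order dual of $\Lx(M^*)$.

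The order complex of a poset $P$ is $\De(P)$, and that of an open interval $(x,y)$ is $\De(x,y)$. Topological statements about a lattice refer to the open interval between its minimum and maximum. The empty complex counts as a sphere of dimension $-1$.

\section{Weights and a retraction}

Given $Z\sbe E$, let $e$ have weight $w_Z(e)=e$ if $e\in Z$ and $w_Z(e)=-e$ otherwise. The weights are distinct, so there is a unique base $\beta(Z)$ of maximum weight. We use two standard facts about the greedy algorithm.
\begin{itemize}
\item[(G1)] We have $e\notin\beta(Z)$ if and only if $e$ is the lightest element of some circuit, and $e\in\beta(Z)$ if and only if $e$ is the heaviest element of some cocircuit.
\item[(G2)] A base $B$ equals $\beta(Z)$ if and only if each $e\notin B$ is the lightest element of $C(B,e)$.
\end{itemize}
The results of this section are essentially known, but we prove them in the form we need. In particular, part (c) below is Crapo's partition of the Boolean lattice~\cite{Cr}, and obtaining it by optimization goes back to Dawson~\cite{Da}.

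\begin{lem}\label{beta}
Let $Z\sbe E$ and let $B$ be a base.
\begin{itemize}
\item[\rm(a)] If $Z\sbe Z'$ then $\beta(Z')\sbe\beta(Z)\cup(Z'-Z)$.
\item[\rm(b)] We have $e\in\Act(Z)$ if and only if $e\notin\beta(Z\cup e)$, and $e\in\Act^*(Z)$ if and only if $e\in\beta(Z-e)$.
\item[\rm(c)] We have $\beta(Z)=B$ if and only if $\IP(B)\sbe Z\sbe B^+$. In that case $\Act(Z)=\Ext(B)$ and $\Act^*(Z)=\Int(B)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Passing to $Z'$ raises the weights on $Z'-Z$ and changes no others. So an element outside $Z'-Z$ which was lightest in a circuit remains so.

(b) The elements of weight greater than $e$ are the elements of $Z$ larger than $e$. Those of weight less than $-e$ are the elements of $E-Z$ larger than $e$. Now use (G1).

(c) By (G2), $\beta(Z)=B$ if and only if $w_Z(e)<w_Z(b)$ for all pairs with $e\notin B$ and $b\in C(B,e)-e$. When $e<b$ this inequality says $b\in Z$, and when $b<e$ it says $e\notin Z$. The elements $b$ occurring in pairs of the first kind form $\IP(B)$, and the elements $e$ occurring in pairs of the second kind form $\EP(B)$. This proves the first assertion.

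Now let $\beta(Z)=B$. If $e\in\Ext(B)\cup\Int(B)$, then $\beta(Z\cup e)=\beta(Z-e)=B$. For any other $e$ these two bases differ, so by (a) the first contains $e$ and the second does not. The second assertion now follows from (b).
\end{proof}

Define
$$
\phi(Z)=(Z\cup\Act(Z))-\Act^*(Z).
$$
This map preserves inclusion. By Lemma~\ref{beta}(c) we have $\phi(Z)=X_{\beta(Z)}$ and $\beta(X_B)=B$. So $\phi$ retracts the Boolean lattice onto the family of sets $X_B$. These are the compatible sets of Kochol, as studied by Pierson~\cite{Pi}.

\begin{prop}[Las Vergnas]\label{sets}
We have $A\le B$ if and only if $X_A\sbe X_B$.
\end{prop}
\begin{proof}
Applying $\phi$ to either $A\sbe B^+$ or $\IP(A)\sbe B$ gives $X_A\sbe X_B$. For the converse, it suffices to show $A\le B$ when $A=\beta(Z)$ and $B=\beta(Z\cup e)$. If these differ, then $B=(A\cup e)-a$ for some $a\in A$. If $a\in Z$ then $a\in B^+$, so $A\lee B$. If $a\notin Z$ then $a\notin\IP(A)$, so $A\lei B$.
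\end{proof}

\begin{cor}\label{diff}
Let $A$ and $B$ be bases.
\begin{itemize}
\item[\rm(a)] If $A\le B$ then $\Ext(A)\sbe\Ext(B)$, $\Int(A)\spe\Int(B)$, and $B-A=\EP(A)\cap\IP(B)$.
\item[\rm(b)] If $Z\spe X_A$ then $Z\cap\EP(A)\sbe\phi(Z)$.
\end{itemize}
\end{cor}
\begin{proof}
(a) The inclusions follow by applying $\Act$ and $\Act^*$ to $X_A\sbe X_B$. They show that an element of $B-A$ lies in neither $\Ext(A)$ nor $\Int(B)$, which gives the equality.

(b) The set $\Act^*(Z)\sbe\Act^*(X_A)=\Int(A)$ is disjoint from $\EP(A)$.
\end{proof}

For the external order we work with the sets $B^+$ instead. Let
$$
N_B=(M|B^+)^*.
$$
This matroid has rank $|\Ext(B)|$, and $J\sbe B^+$ is independent in it if and only if $B^+-J$ spans $M$.

\begin{lem}\label{plus}
Let $A$ and $B$ be bases.
\begin{itemize}
\item[\rm(a)] We have $A\lee B$ if and only if $A^+\sbe B^+$.
\item[\rm(b)] If $J\sbe B$ is independent in $N_B$, then there is a base $B[J]\spe B-J$ with $B[J]^+=B^+-J$. Moreover $N_{B[J]}=N_B/J$.
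\end{itemize}
\end{lem}
\begin{proof}
(a) If $A\sbe B^+$ then $\Ext(A)\sbe\Act(B^+)=\Ext(B)$. The converse is clear.

(b) Put $Z=B^+-J$ and $B[J]=\beta(Z)$. Since $Z$ spans, the greedy algorithm gives $B[J]\sbe Z$. Also $\Ext(B[J])=\Act(Z)\sbe\Ext(B)\sbe Z$. Hence $B[J]^+\sbe Z$, with equality by Lemma~\ref{beta}(c), and $B[J]\spe Z-\Ext(B)=B-J$. The last statement is the duality between deletion and contraction.
\end{proof}

\section{The collapsing theorem}

For bases $A<B$ consider the two conditions
$$
{\rm(E)}\quad \EP(A)\cap\Ext(B)=\emp,\qquad\qquad
{\rm(I)}\quad \Int(A)\cap\IP(B)=\emp.
$$
By Corollary~\ref{diff}(a), condition (E) says that each element outside $A\cup B$ has the same activity for both bases, and (I) says the same of each element of $A\cap B$. Call an interval $(A,B)$ of $\Le$ \emph{balanced} if (E) holds, an interval of $\Li$ balanced if (I) holds, and an interval of $\Lx$ balanced if both hold. We can now state our main theorem.

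\begin{thm}\label{main}
Let $M$ be any ordered matroid.
\begin{itemize}
\item[\rm(a)] Let $(A,B)$ be an open interval between two bases in $\Le(M)$, $\Li(M)$ or $\Lx(M)$. If it is balanced, then $\De(A,B)$ collapses onto a copy of the barycentric subdivision of the boundary of the simplex on $B-A$, so that
$$
\De(A,B)\simeq S^{|B-A|-2}.
$$
Otherwise $\De(A,B)$ collapses to a point.
\item[\rm(b)] For every base $B$, the complex $\De(\zh,B)$ in $\Le(M)$ collapses onto a copy of the barycentric subdivision of $\IN(N_B|B)$.
\end{itemize}
\end{thm}

Part (b) for $M^*$ describes the intervals $(A,\oh)$ of $\Li(M)$, so every interval is covered. The top base $T=\beta(E)$ has $N_T=M^*$, so the case $B=T$ of (b) implies the theorem of Blok and Sagan. For $\Le$ and $\Li$, the homotopy types in Theorem~\ref{main} can be deduced from~\cite{BS} and~\cite{Gi}, and what we add is the collapse. For $\Lx$ the homotopy types are new as well. Compare McConville's theorem~\cite{Mc} that every interval of a congruence-normal lattice is contractible or a homotopy sphere, which we will not need.

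Our only topological tool is the following known fact; see Kozlov~\cite{Ko}.

\begin{prop}\label{collapse}
Let $P$ be a finite poset and let $\psi:P\to P$ be order preserving and idempotent. Suppose $\psi(x)\le x$ for all $x$, or $\psi(x)\ge x$ for all $x$. Then $\De(P)$ collapses onto $\De(\psi(P))$. In particular, if $\psi(P)$ has a maximum or a minimum, then $\De(P)$ collapses to a point.
\end{prop}
\begin{proof}
Assume the first alternative, and let $x$ be minimal among the elements moved by $\psi$. Each $y<x$ satisfies $y=\psi(y)\le\psi(x)<x$, so the link of $x$ is a cone with apex $\psi(x)$. Hence $\De(P)$ collapses onto $\De(P-x)$. Since $x\notin\psi(P)$, we can repeat the argument in $P-x$. The last statement holds because cones are collapsible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with $\Lx$, identifying each base $C$ with $X_C$. Put $X=X_A$ and $Y=X_B$. For $Z$ in the half-open interval $(X,Y]$ define
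$$
\psi(Z)=\phi\big(X\cup(Z\cap\EP(A))\big).
$$
This map is order preserving, and $X\sbe\psi(Z)\sbe Z$ because $\phi$ fixes $X$ and $Z$. By Corollary~\ref{diff}(b),
$$
\psi(Z)\cap\EP(A)=Z\cap\EP(A).
$$
If $Z=X_C$, this set contains $C-A\ne\emp$ by Corollary~\ref{diff}(a). So $\psi(Z)\neq X$ and $\psi$ is idempotent. Thus Proposition~\ref{collapse} applies to $\psi$ on $(X,Y)$.

Suppose (I) fails, and take $g\in\Int(A)\cap\IP(B)$. Then $g\in Y$. But $g$ lies in neither $X\cup\EP(A)$ nor $\Act(Y)=\Ext(B)$, so $g\notin\psi(Y)$. Therefore $\psi(Y)$ belongs to $(X,Y)$ and is the maximum of the image of $\psi$. So $\De(A,B)$ collapses to a point. If (E) fails, then (I) fails for the bases $E-B<E-A$ of $M^*$, and the same conclusion follows by duality.

Suppose both conditions hold, and let $D=B-A$. Conditions (E) and (I), together with Corollary~\ref{diff}(a), give respectively
$$
Y\cap\EP(A)=D\qquad\text{and}\qquad \IP(B)-X=D.
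$$
Take $Z=X_C$ in $(X,Y)$. By the first equation $Z\cap D=Z\cap\EP(A)\ne\emp$. By the second, $\emp\ne B-C\sbe\IP(B)-Z\sbe D-Z$. So $\psi(Z)=\phi(X\cup J)$, where $J=Z\cap D$ is a nonempty proper subset of $D$.

Conversely, for any such $J$ the set $\phi(X\cup J)$ lies between $X$ and $Y$. It contains $J$ by Corollary~\ref{diff}(b). It contains no other element of $D$, because $D$ is disjoint from $X$ and from $\Act(Y)$. So it is a fixed point of $\psi$ in $(X,Y)$. Hence $Z\mapsto Z\cap D$ and $J\mapsto\phi(X\cup J)$ are inverse isomorphisms between the image of $\psi$ on $(X,Y)$ and the poset of nonempty proper subsets of $D$. This proves (a) for $\Lx$.

Now consider $\Le$, identifying each base $C$ with $C^+$. For $Z=C^+$ in $(\zh,B)$ define
$$
\sigma(Z)=Z\cup\Ext(B)=B^+-J,\qquad\text{where } J=B-Z.
$$
Here $J\ne\emp$ since $B$ is not below $C$, and $J$ is independent in $N_B$ since $Z$ spans. By Lemma~\ref{plus}, $\sigma$ maps $(\zh,B)$ into itself, and it clearly satisfies the hypotheses of Proposition~\ref{collapse}. Its fixed points are the sets $B^+-J$ with $J$ a nonempty face of $\IN(N_B|B)$. This proves (b).

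The map $\sigma$ also preserves an interval $(A,B)$. Its fixed points there are the sets $B^+-J\ne A^+$ with $\emp\ne J\sbe B-A^+$, and $B-A^+=B-A$ by Corollary~\ref{diff}(a). If (E) holds, then $\sigma(A^+)=A^+$, so exactly the choice $J=B-A$ is excluded. If (E) fails, then $\sigma(A^+)$ is the minimum of the image. This proves (a) for $\Le$, and the case of $\Li$ follows by duality.
\end{proof}

\section{Applications}

Taking reduced Euler characteristics gives the M\"obius function.

\begin{cor}
In each of the three lattices, an interval between two bases has $\mu(A,B)=(-1)^{|B-A|}$ if it is balanced, and $\mu(A,B)=0$ otherwise.\qed
\end{cor}

The minimum and maximum of $\Lx(M)$ are the lexicographically first and last bases, $T_0=\beta(\emp)$ and $T=\beta(E)$. Deleting loops and coloops does not change this lattice, so the next result answers the third question of Blok and Sagan in full.

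\begin{cor}\label{whole}
Let $M$ be an ordered matroid of rank $r\ge1$ with no loops or coloops. If $T_0=E-T$, then $\Lx(M)$ collapses onto a sphere of dimension $r-2$. Otherwise it collapses to a point.
\end{cor}
\begin{proof}
We have $X_{T_0}=\phi(\emp)=\emp$ and $X_T=\phi(E)=E$. So $\Int(T_0)=T_0$, $\EP(T_0)=E-T_0$, $\IP(T)=T$ and $\Ext(T)=E-T$. Condition (E) becomes $T_0\cup T=E$, and (I) becomes $T_0\cap T=\emp$.
\end{proof}

This explains Las Vergnas' observation for the third lattice. For such an $M$, some ordering gives $\mu(T_0,T)\ne0$ if and only if $E$ is a disjoint union of two bases. For example, $\Lx(U_{r,n})$ with $0<r<n$ is collapsible unless $n=2r$. The lattice of the complete graph $K_m$ is collapsible for every ordering when $m\ge5$.

A discrete Morse function in the sense of Forman~\cite{Fo} is \emph{perfect} if, for all $i$, its number of critical $i$-cells is the $i$th Betti number. The second question of Blok and Sagan has the following answer.

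\begin{cor}
The order complex of every nonempty open interval of $\Le(M)$, $\Li(M)$ or $\Lx(M)$ has a perfect discrete Morse function.
\end{cor}
\begin{proof}
Independence complexes, including boundaries of simplices, are shellable~\cite[Theorem 7.3.3]{Bj92}. So are their barycentric subdivisions~\cite{Bj80}, and shellable complexes have perfect discrete Morse functions~\cite{Ch}. If a complex collapses onto a subcomplex, then a Morse function on the subcomplex extends with no new critical cells~\cite{Fo}. Now apply Theorem~\ref{main}.
\end{proof}

\section{Shelling the external lattice}

We use shellability in the sense of Bj\"orner and Wachs~\cite{BW}, which does not require purity. An ordering $x_1,\ldots,x_t$ of the atoms of a bounded poset is a \emph{recursive atom ordering} if the poset has length at most one, or if the following hold.
\begin{itemize}
\item[(R1)] Each $[x_j,\oh]$ has a recursive atom ordering in which the atoms lying above some $x_i$ with $i<j$ come first.
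\item[(R2)] If $i<j$ and $x_i,x_j<y$, then some atom $z\le y$ of $[x_j,\oh]$ lies above some $x_k$ with $k<j$.
\end{itemize}
We need three facts from~\cite{BW}. A poset with a recursive atom ordering is shellable. Intervals of a shellable poset are shellable. A shellable complex with $\tilde H_i\ne0$ has a facet of dimension $i$.

Deleting loops does not change $\Le(M)$, so in this section $M$ is loopless. Then $\Le(M)$ is graded, and a base $B$ has rank $|\Ext(B)|+1$; see~\cite{LV}.

\begin{thm}\label{extshell}
For a loopless ordered matroid $M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] The order dual of $\Le(M)$ has a recursive atom ordering.
\item[\rm(b)] $\Le(M)$ is shellable.
\item[\rm(c)] $\Le(M)$ is Cohen--Macaulay.
\item[\rm(d)] For every base $B$, the set $\Ext(B)$ is independent or its closure meets $B$.
\end{itemize}
\end{thm}

Call a set $S$ \emph{admissible} in a matroid $N$ if $S$ is empty, or $S$ spans $N$, or $N|S$ has a coloop. Now $B$ spans $N_B$ exactly when $\Ext(B)$ is independent in $M$. The coloops of $N_B|B=((M|B^+)/\Ext(B))^*$ are the elements of $B$ in the closure of $\Ext(B)$. So (d) says that every base $B$ is admissible in $N_B$.

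\begin{lem}\label{adm}
Let $S\sbe B$ be admissible sets in a matroid $N$. Then $B$ can be listed, beginning with $S$, so that for every nonloop $b\in B$ the set $R$ of predecessors of $b$ is admissible in $N/b$.
\end{lem}
\begin{proof}
Choose a base $I$ of $N|S$ and extend it to a base $I\uplus I'$ of $N|B$. List $I$, then $S-I$, then $I'$, and then the rest of $B$.

If $b\in I$, then $R$ is independent in $N/b$ and hence admissible.

If $b\in I'$, then $S$ does not span $N$, and $N|(R\cup b)$ is $N|S$ with coloops added. So $(N/b)|R=N|R$, and this matroid is empty or has a coloop.

In the remaining cases, let $F=S$ if $b\in S$ and $F=B$ otherwise. Then $R\cup b\sbe F$, and $R$ contains a base of $N|F$. If $F$ spans $N$, then $R$ spans $N/b$. If not, then $N|F$ has a coloop. It must lie in $R$, and it is still a coloop in the minor $(N/b)|R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extshell}]
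Since $\Le(M)$ is graded, (a)$\Rightarrow$(b)$\Rightarrow$(c) are standard.

Suppose (d) fails for $B$, and let $k=|\Ext(B)|$. Then $N_B|B$ has no coloop and has rank $k'<k$. The independence complex of a coloop-free matroid of rank $k'$ has nonzero free reduced homology in dimension $k'-1$~\cite[Theorem 7.8.1]{Bj92}. By Theorem~\ref{main}(b), so does $\De(\zh,B)$. But this complex has dimension $k-1$, so (c) fails.

Now assume (d). Let $B$ be a base and $k=|\Ext(B)|$. If $k\ge1$, the coatoms of $[\zh,B]$ are the bases $B[b]$ with $b\in B$ a nonloop of $N_B$. Indeed, these are pairwise incomparable, and a base $C$ strictly below $B$ satisfies $C\lee B[b]$ for any $b\in B-C^+$. We prove the following by induction on $k$: if $S\sbe B$ is admissible in $N_B$, then the dual of $[\zh,B]$ has a recursive atom ordering in which the $B[b]$ with $b\in S$ come first. Taking $B=T$ and $S=\emp$ gives (a).

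For $k\le1$ the interval has length at most two and any ordering works. Let $k\ge2$ and order the coatoms using Lemma~\ref{adm}. Fix a coatom $B'=B[b]$ and let $R$ be the set of predecessors of $b$. Then $R\sbe B'$, and $R$ is admissible in $N_{B'}=N_B/b$. A coatom $B'[c]$ of $[\zh,B']$ has $B'[c]^+=B^+-\{b,c\}$. So it lies below a coatom preceding $B'$ if and only if $c\in R$. Thus (R1) holds by induction.

For (R2), let $y$ lie below $B'$ and $B[c]$, where $c\in R$. If $y$ is a base, then $B^+-\{b,c\}$ spans $M$ and we take $z=B'[c]$. Suppose $y=\zh$. The set $R$ is nonempty and admissible in $N_{B'}$, which has rank $k-1\ge1$. So $R$ contains a nonloop $c'$ of $N_{B'}$, and we take $z=B'[c']$.
\end{proof}

\begin{cor}
For a loopless matroid $M$, the lattice $\Le(M)$ is shellable for every ordering if and only if every dependent flat meets every base.
\end{cor}
\begin{proof}
If (d) fails for $B$, then the closure of $\Ext(B)$ is a dependent flat disjoint from $B$. Conversely, let $F$ be a dependent flat disjoint from a base $B$. Order $E$ with $F$ first and $B$ next. Then $\Ext(B)=F$, so (d) fails.
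\end{proof}

A uniform matroid has no dependent flat other than $E$. So the proof above supplies in particular the explicit shelling asked for in the first question of~\cite{BS}.

\section{Series-parallel matroids}

The lattice $\Lx(M)$ need not be graded, and its shellability is governed by a different condition. Call $M$ \emph{series-parallel} if it has no minor isomorphic to $U_{2,4}$ or $M(K_4)$. We do not require $M$ to be connected.

\begin{thm}\label{sp}
For a matroid $M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $M$ is series-parallel.
\item[\rm(b)] $\Lx(M)$ has a recursive atom ordering for every ordering of $E$.
\item[\rm(c)] $\Lx(M)$ is shellable for every ordering of $E$.
\end{itemize}
\end{thm}

We prove this using four lemmas. The first describes the covers in $\Lx(M)$. Fix a base $A$ and put $X=X_A$. For $e\in\EP(A)$ let $A_e=\beta(X\cup e)$. By Lemma~\ref{beta} and (G1),
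$$
A<A_e=(A\cup e)-a(e),
$$
where $a(e)\ne e$ is the lightest element of $C(A,e)$ for the weights $w_{X\cup e}$. Since $C(A,e)$ contains no other element of $\EP(A)$, we also have
\begin{equation}\label{out}
a(e)\notin\beta(X\cup R)\qquad\text{whenever } e\in R\sbe\EP(A).
\end{equation}

\begin{lem}\label{cover}
Let $e\in\EP(A)$.
\begin{itemize}
\item[\rm(a)] If $B\ge A$, then $B\ge A_e$ if and only if $e\in X_B$.
\item[\rm(b)] Every base covering $A$ is $A_f$ for some $f\in\EP(A)$.
\item[\rm(c)] If $A_e$ covers $A$, then $\EP(A)-e\sbe\EP(A_e)\sbe(\EP(A)-e)\cup a(e)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The set $X_{A_e}=\phi(X\cup e)$ contains $e$ by Corollary~\ref{diff}(b). If $e\in X_B$, then it is contained in $\phi(X_B)=X_B$.

(b) If $B>A$, apply (a) to any $f\in B-A=\EP(A)\cap\IP(B)$.

(c) An element $f\in\EP(A)-e$ is not in $A_e$. If it were in $\Ext(A_e)$, then (a) would give $A<A_f<A_e$. This proves the first inclusion, and the second holds because $\Ext(A)\sbe\Ext(A_e)$.
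\end{proof}

Let $S\sbe\EP(A)$ and $f\in\EP(A)-S$. Say that $f$ \emph{may follow} $S$ if exactly one element of $C(A,f)$ lies outside $\beta(X\cup S\cup f)$. At least one always does, namely $a(f)$. So in this case $f\in\beta(X\cup S\cup f)$. Also, by Lemma~\ref{beta}(a), $f$ may then follow every subset of $S$. Call $S$ \emph{good for $A$} if every $f\in\EP(A)-S$ may follow $S$. Both $\emp$ and $\EP(A)$ are good.

\begin{lem}\label{good}
Let $S$ be good for $A$.
\begin{itemize}
\item[\rm(a)] If $B\ge A$, then $X_B$ meets $S$ if and only if $B\ge A_g$ for some cover $A_g$ of $A$ with $g\in S$.
\item[\rm(b)] If $A_e$ covers $A$, where $e\notin S$, and $S\cup e$ is good for $A$, then $S$ is good for $A_e$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The ``if'' direction is Lemma~\ref{cover}(a). Conversely, let $f\in X_B\cap S$. Then $A_f\le B$, and we choose a cover $A_g$ of $A$ with $A_g\le A_f$. So $g\in\phi(X\cup f)$. Suppose $g\notin S$. Then $g\in\Act(X\cup f)\sbe\Act(X\cup S)$, and so $g\notin\beta(X\cup S\cup g)$. This contradicts the fact that $g$ may follow $S$.

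(b) Write $A'=A_e$, $a=a(e)$, $Z=X\cup S\cup e$ and $B=\beta(Z)$. By Lemma~\ref{cover}(c) we have $S\sbe\EP(A')$. Take $f\in\EP(A')-S$ and put $B'=\beta(Z\cup f)$. Since
$$
Z\cup f\ \sbe\ X_{A'}\cup S\cup f\ \sbe\ Z\cup f\cup\Act(Z\cup f),
$$
Lemma~\ref{beta}(c) gives $\beta(X_{A'}\cup S\cup f)=B'$. So we must show that exactly one element of $C(A',f)$ lies outside $B'$. As $B'\sbe B\cup f$, this is true of every circuit contained in $B\cup f$. Note also that $C(A,e)-a\sbe B$, because $e$ may follow $S$.

If $f=a$, then $C(A',f)=C(A,e)\sbe B\cup f$ and we are done. Otherwise $f\in\EP(A)-(S\cup e)$ by Lemma~\ref{cover}(c). Since $S\cup e$ is good, exactly one element of $C(A,f)$ lies outside $B'$. If $a\notin C(A,f)$, then $C(A',f)=C(A,f)$ and we are done again. If $a\in C(A,f)$, then that one element is $a$ by~\eqref{out}, so $C(A,f)-a\sbe B'\sbe B\cup f$. Circuit elimination now gives
$$
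C(A',f)\sbe\big(C(A,e)\cup C(A,f)\big)-a\sbe B\cup f,
$$
as required.
\end{proof}

The excluded minors enter only through the next lemma.

\begin{lem}\label{tri}
Let $A$ and $B$ be bases of a series-parallel matroid. There are listings $A-B=\{a_1,\ldots,a_d\}$ and $B-A=\{b_1,\ldots,b_d\}$ such that, for all $j$,
$$
C(A,b_j)-B\sbe\{a_1,\ldots,a_j\}\quad\text{and}\quad C(B,a_j)-A\sbe\{b_1,\ldots,b_j\}.
$$
\end{lem}
\begin{proof}
Pass to the minor $N=(M|(A\cup B))/(A\cap B)$, so that we may assume $A$ and $B$ are complementary bases of $N$. It suffices to find listings in which $\{a_1,\ldots,a_j\}$ and $\{b_1,\ldots,b_j\}$ have the same closure for all $j$. We induct on $d$, the case $d=0$ being trivial.

Each of $A$ and $B$ is independent and coindependent, so $N$ has no loops or coloops. A connected series-parallel matroid with at least two elements is obtained from $U_{1,2}$ by series and parallel extensions~\cite{Br}. Hence $N$ has a two-element circuit or cocircuit $\{a,b\}$, and necessarily $a\in A$ and $b\in B$ after relabeling. If it is a circuit, list $a$ and $b$ first and apply induction to $(N/a)\setminus b$. If it is a cocircuit, list them last and apply induction to $N\setminus\{a,b\}$. In both cases $A-a$ and $B-b$ are complementary bases of the smaller matroid.
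\end{proof}

\begin{lem}\label{extend}
If $M$ is series-parallel and $S$ is good for $A$, then $\EP(A)$ can be listed, beginning with $S$, so that every initial segment is good for $A$.
\end{lem}
\begin{proof}
Let $R\subsetneq R'$ be good sets. We will find $e\in R'-R$ which may follow $R'-e$. Then $R'-e$ is good, since the elements outside $R'$ may follow every subset of $R'$. Descending in this way from $\EP(A)$ to $S$, and from $S$ to $\emp$, proves the lemma.

Let $B=\beta(X\cup R')$, so that $B\sbe A\cup R'$. For $e\in R'-R$, the weights $w_{X\cup R'}$ and $w_{X\cup R\cup e}$ agree on $A\cup R\cup e$. So (G2) and (G1) show that
\begin{equation}\label{local}
x\notin B\ \text{ and }\ C(B,x)\sbe A\cup R\cup e\quad\Longrightarrow\quad x\notin\beta(X\cup R\cup e).
\end{equation}
If $B\sbe A\cup R$, then~\eqref{local} with $x=e$ contradicts the fact that $e$ may follow $R$. Thus $B-A\not\sbe R$.

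Take the listings of Lemma~\ref{tri}, and let $e=b_j$ be the first element of $B-A$ which is not in $R$. For $i\le j$ we have $C(B,a_i)\sbe A\cup R\cup e$, so $a_i\notin\beta(X\cup R\cup e)$ by~\eqref{local}. Since $C(A,e)-B\sbe\{a_1,\ldots,a_j\}$, we obtain
$$
C(A,e)-B\ \sbe\ C(A,e)-\beta(X\cup R\cup e).
$$
The right side has one element because $R$ is good. So $e$ may follow $R'-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sp}]
Assume (a) and fix an ordering of $E$. We prove the following by downward induction on $A$: if $S$ is good for $A$, then $[A,T]$ has a recursive atom ordering in which the atoms $A_e$ with $e\in S$ come first. Taking $A=T_0$ and $S=\emp$ gives (b).

Order the atoms using the listing of Lemma~\ref{extend}. Fix an atom $A'=A_e$, and let $R$ be the set of predecessors of $e$. Then $R$ and $R\cup e$ are good for $A$, so $R$ is good for $A'$ by Lemma~\ref{good}(b). Apply Lemma~\ref{good}(a) to both $A$ and $A'$. It shows that, for $B\ge A'$, the following are equivalent:
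\begin{itemize}
\item $B$ lies above an atom of $[A,T]$ preceding $A'$;
\item $X_B$ meets $R$;
\item $B\ge A'_g$ for some atom $A'_g$ of $[A',T]$ with $g\in R$.
\end{itemize}
In particular, an atom $A'_g$ lies above an atom preceding $A'$ if and only if $g\in R$. So (R1) holds by induction. The implication from the first statement to the third then gives (R2).

We know that (b) implies (c), so it remains to show that (c) fails when (a) does. First let $M$ be $U_{2,4}$ or $M(K_4)$, of rank $r$. Each is simple and is a disjoint union of two bases. Order $E$ so that these are $T_0=\{1,\ldots,r\}$ and $T=\{r+1,\ldots,2r\}$. By Corollary~\ref{whole}, $\Lx(M)\simeq S^{r-2}$. If it were shellable, it would have a facet of dimension $r-2$, that is, a maximal chain with exactly $r$ covers. Each cover is a single exchange, so each would bring an element of $T$ into the base.

Let $e$ enter at the first cover. Since $X_{T_0}=\emp$, the element $a$ which leaves is the largest one of $C(T_0,e)-e$. This set has at least two elements, so $a$ is externally passive for the new base. It never reenters, so by Lemma~\ref{cover}(c) it stays externally passive. This contradicts $\EP(T)=\emp$.

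In general, let $N=(M/I)|F$ be such a minor of $M$, where $I\sbe E-F$. Order $E$ with $F$ first, using the ordering of $N$ just described. For $W\sbe F$ and $e\in F$, both $e\in\Act_M(W\cup I)$ and $e\in\Act_N(W)$ say that $e$ is spanned in $M$ by $I$ and the elements of $W$ larger than $e$. Dually, $\Act^*_M(W\cup I)\cap F=\Act^*_N(W)$. The activity of an element outside $F$ does not depend on $W$. Hence there is a fixed set $I'\sbe E-F$ with
$$
\phi_M(W\cup I)=\phi_N(W)\cup I'\qquad\text{for all } W\sbe F.
$$
The set $W\cup I'$ lies between the intersection and the union of $W\cup I$ and $\phi_M(W\cup I)$. So Lemma~\ref{beta}(c) gives $\phi_M(W\cup I')=\phi_N(W)\cup I'$ as well. Thus the fixed points of $\phi_M$ between $I'$ and $F\cup I'$ form an interval of $\Lx(M)$ isomorphic to $\Lx(N)$. Therefore $\Lx(M)$ is not shellable.
\end{proof}

\section{An open problem}

Theorem~\ref{extshell} treats each ordering separately, while Theorem~\ref{sp} concerns all orderings at once. We have not found a criterion for shellability of $\Lx(M)$ under one given ordering when $M$ is not series-parallel.

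The answer does depend on the ordering. Number the edges of $K_4$ so that its triangles are $123$, $145$, $246$ and $356$. The sets $X_B$ are then
\begin{gather*}
\emp,\ 3,\ 5,\ 6,\ 35,\ 36,\ 123,\ 145,\ 246,\ 356,\\
1235,\ 1236,\ 12345,\ 12346,\ 12356,\ 123456.
\end{gather*}
Label a cover $X\subset Y$ by $\max(Y-X)$, and order the labels by $3\prec2\prec5\prec6\prec4$. A direct check shows that this is an EL-labeling, so this lattice is shellable. Which ordered matroids have a shellable external-internal lattice? Segovia's work~\cite{Se} on shellability of congruence-normal lattices may be relevant here.

\end{document}
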